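\documentclass[11pt,twoside]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry,enumitem,cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathscr H}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\dom}{\operatorname{dom}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\title{A short proof of the stability\\ of the two-dimensional Fermi polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ fermions of unit mass in the plane, coupled by point interactions to an impurity of mass $M$. Griesemer and Linden bounded the energy of this system from below, independently of $N$, for $M>1.225$. We derive their theorem, with its explicit bound, from one elementary inequality for an integral kernel on $\R^2$. The argument works for all $M\geq1$ and gives the stronger bound $(1+1/M)^2E_B$, where $E_B<0$ is the two-body ground state energy. For $M\geq2$ it gives the optimal bound $E_B$. A variant of the argument shows that an $N$-independent bound exists for every $M>0$.
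\end{abstract}

\section{Introduction}

The two-dimensional Fermi polaron consists of $N$ identical fermions of mass one and an impurity of mass $M>0$, which attracts each fermion by a force of zero range. Its formal Hamiltonian is
\begin{equation}\label{formal}
 -\frac1M\Delta_y-\sum_{i=1}^N\Delta_{x_i}-g\sum_{i=1}^N\delta(x_i-y),\qquad x_i,y\in\R^2 .
\end{equation}
After renormalisation of $g$ and removal of the center-of-mass motion, \eqref{formal} becomes a self-adjoint operator $H_N$ in $\HH_N=\bigwedge^NL^2(\R^2)$ \cite{DFT,DR,Thesis}. The strength of the interaction is then specified by the ground state energy $E_B<0$ of $H_1$. Griesemer and Linden \cite{GL} proved that $H_N$ has a lower bound independent of $N$ if $M>1.225$. The purpose of this paper is to give a short proof of their theorem.

We use the setting of \cite{GL}. Let $a_k^*$, $a_k$ be the fermionic creation and annihilation operators in momentum space, let $H_f=\int k^2a_k^*a_k\,dk$ and $P_f=\int k\,a_k^*a_k\,dk$, and denote the reduced mass by
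$$
 m:=\frac{M}{M+1}.
$$
The Hamiltonian is defined by means of the operators
\begin{align}
 \phi(E)&:=\pi m\log\left(\frac{\frac1{M+1}P_f^2+H_f-E}{-E_B}\right)+\phi^I(E),\label{phi}\\
 \phi^I(E)&:=\int dp\,dq\;a_p^*\,\frac{1}{\frac1M(P_f+p+q)^2+H_f+p^2+q^2-E}\,a_q\label{phiI}
\end{align}
in $\HH_{N-1}$, where $E<0$. It is immediate from this definition, which is recalled in the appendix, that
\begin{equation}\label{criterion}
 \phi(E)\geq0\quad\Rightarrow\quad H_N\geq E.
\end{equation}
The task is therefore to bound $\phi^I(E)$ from below without losing a factor $N$.

An estimate of $\phi^I(E)$ in norm does lose this factor, and it leads to an energy bound that is exponential in $N$ \cite{DFT}. In three dimensions, Moser and Seiringer \cite{MS} found a way to avoid the loss. They fix the momenta of all fermions but one, compute the negative part of the resulting one-particle operator, and apply a Schur test whose weights add up to the kinetic energy. The proof in \cite{GL} adapts this method to the plane, where the inverse weight $1/q^2$ is not integrable at the origin. For this reason an infrared cutoff is introduced. Low momenta are treated with the anticommutation relations, and high momenta with an operator-valued Schur test and a rearrangement inequality. The resulting condition $M>1.225$ is also assumed in the work of Mitrouskas \cite{Mit} on the polaron at positive density, and both papers list stability for smaller masses as an open problem. Recently, Goto \cite{Goto} treated two fermion species of equal mass, using spin-reflection positivity on a lattice and a continuum limit. For the present model with $M=1$, Theorem~1.2 of \cite{Goto} gives the lower bound $\sqrt N\,E_B$.

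From \cite{MS,GL} we take the reduction to one particle and the weight $p^2$. The other two tools below, the Laplace representation of a positive kernel and an interpolation in the denominator, are standard and also occur in \cite{GL}. What is new is the positive kernel that we discard. Instead of computing the negative part, we compare with the kernel obtained by deleting the mixed term $\frac2M\,p\cdot q$ from the denominator in \eqref{phiI}. For $M\geq1$ this is a positive Cauchy kernel. The difference of the two kernels contains the factor $p\cdot q$, so it vanishes at $p=0$ and at $q=0$. Hence there is no infrared problem, and we need no cutoff, no anticommutation relations and no rearrangement.

\section{Lower bounds independent of $N$}

\begin{thm}\label{main}
Let $E_B<0$ and $M\geq1$. Then, for all $E<0$ and $N\in\N$,
\begin{equation}\label{mainbound}
 \phi(E)\geq\pi m\left(\log\frac{E}{E_B}-2\log\Big(1+\frac1M\Big)\right),
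\end{equation}
and hence $H_N\geq(1+1/M)^2E_B$. If $M\geq2$, then $\phi(E)\geq\pi m\log(E/E_B)$ and $H_N\geq E_B$.
\end{thm}

\begin{remarks}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For equal masses the theorem gives $H_N\geq4E_B$.
\item For $M\geq2$ the bound is the best possible one that is independent of $N$, since $E_B$ is an eigenvalue of $H_1$.
\end{enumerate}
\end{remarks}

Theorem~\ref{main} implies the main theorem of \cite{GL}, which reads as follows.

\begin{cor}[{\cite[Theorem 1]{GL}}]\label{GLthm}
Let $E_B<0$ and define
\begin{align*}
 \alpha(M)&:=\frac1{2(M+1)}+\frac12\int_0^1\frac{du}{\beta(u)(M+1-u)},\\
 \beta(u)&:=\min\left\{1,\frac{(M+1-u)(M+2)}{M^2+3M+1-u}\right\}.
\end{align*}
Assume that $\alpha(M)<m$, as is the case for $M>1.225$. Then for each $\lambda>0$ the equation
\begin{equation}\label{GLeq}
 \big(m-\alpha(M)\big)\log\frac{\mu}{E_B}-\sqrt{\frac{\lambda}{-\mu}}-\sqrt{\frac{\lambda}{\lambda-\mu}}
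 -\alpha(M)\log\left(E_B\Big(\frac1\mu-\frac1\lambda\Big)\right)-\alpha(M)=0
\end{equation}
has exactly one solution $\mu<0$. For this solution and all $N\in\N$ we have $\phi(\mu)\geq0$ and $H_N\geq\mu$.
\end{cor}

At the price of a larger constant, the condition on the mass can be removed. The following result answers the question raised in \cite{GL}. It is not used in the proofs of Theorem~\ref{main} and Corollary~\ref{GLthm}.

\begin{thm}\label{allM}
Let $E_B<0$ and $M>0$. Then $\phi^I(E)\geq-\frac{3\pi}{2}(1+1/M)^3$ for all $E<0$ and $N\in\N$, and
$$
 H_N\geq E_B\,\exp\Big(\tfrac32(1+1/M)^4\Big).
$$
\end{thm}

\section{Proofs}

For $N=1$ we have $\phi^I(E)=0$ and $\phi(E)=\pi m\log(E/E_B)$, so in proving the two theorems we may assume $N\geq2$. Write $K=(k_2,\dots,k_{N-1})$. Then \eqref{phiI} means that, for $\psi\in\HH_{N-1}$,
\begin{equation}\label{fibre}
 \sprod{\psi}{\phi^I(E)\psi}=(N-1)\int dK\int dp\,dq\;\frac{\overline{\psi(p,K)}\,\psi(q,K)}{D(p,q)},
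\end{equation}
where
\begin{equation}\label{D}
 D(p,q):=\tfrac1M(Q+p+q)^2+p^2+q^2+L,
\end{equation}
with $Q=\sum_{j\geq2}k_j$ and $L=\sum_{j\geq2}k_j^2-E>0$. For $N=2$ there is no integral over $K$ and the sums are empty. We have $0<1/D\leq1/(p^2+q^2)$, and the latter kernel defines a bounded operator on $L^2(\R^2)$ by Hilbert's inequality. Thus $\phi(E)$ is a bounded perturbation of a multiplication operator, and it suffices to consider $\psi$ with compact support.

We will use that a Cauchy kernel is positive: if $b:\R^2\to(0,\infty)$ is continuous and $f\in L^2(\R^2)$ has compact support, then
\begin{equation}\label{cauchy}
 \int dp\,dq\;\frac{\overline{f(p)}f(q)}{b(p)+b(q)}=\int_0^\infty dt\,\left|\int dp\;e^{-tb(p)}f(p)\right|^2\geq0 .
\end{equation}

\begin{lemma}\label{key}
Let $M\geq1$, $Q\in\R^2$, $L>0$, and let $D$ be given by \eqref{D}. Then, for every $f\in L^2(\R^2)$ with compact support,
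$$
 \int dp\,dq\;\frac{\overline{f(p)}f(q)}{D(p,q)}\geq-\frac{\pi m}{M}\int_0^1du\int dp\;\frac{2p^2\,|f(p)|^2}{(1-u^2)p^2+L}.
$$
\end{lemma}

\begin{proof}
For $0\leq u\leq1$ let
\begin{align}
 D_u(p,q)&:=D(p,q)-\tfrac{2u}{M}\,p\cdot q\nonumber\\
 &\phantom{:}=\tfrac1M(Q+p+q)^2+\big(q-\tfrac uMp\big)^2+\big(1-\tfrac{u^2}{M^2}\big)p^2+L.\label{Du}
\end{align}
As a function of $q$ this is of the form $m^{-1}(q-q_0)^2+\delta$, and \eqref{Du} shows that its minimum $\delta$ is at least $(1-u^2)p^2+L$. Therefore
\begin{equation}\label{qint}
 \int\frac{dq}{D_u(p,q)^2}=\frac{\pi m}{\delta}\leq\frac{\pi m}{(1-u^2)p^2+L}.
\end{equation}
By the fundamental theorem of calculus,
\begin{equation}\label{split}
 \frac1{D(p,q)}=\frac1{D_1(p,q)}-\frac1M\int_0^1du\;\frac{2\,p\cdot q}{D_u(p,q)^2}.
\end{equation}
The polynomial $D_1$ has no mixed term. Indeed, $D_1(p,q)=b(p)+b(q)$ with
$$
 b(p)=\tfrac1{2M}(Q+2p)^2+\big(1-\tfrac1M\big)p^2+\tfrac L2>0,
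$$
so the first term of \eqref{split} makes a non-negative contribution, by \eqref{cauchy}. In the second term we use
\begin{equation}\label{amgm}
 2\,|p|\,|q|\,|f(p)|\,|f(q)|\leq p^2|f(p)|^2+q^2|f(q)|^2
\end{equation}
and $D_u(p,q)=D_u(q,p)$. This gives
$$
 \int dp\,dq\;\frac{\overline{f(p)}f(q)}{D(p,q)}\geq-\frac1M\int_0^1du\int dp\;2p^2|f(p)|^2\int\frac{dq}{D_u(p,q)^2},
$$
and \eqref{qint} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We apply Lemma~\ref{key} to $f=\psi(\cdot,K)$ in \eqref{fibre} and rename $p$ as $k_1$. With $T:=\sum_{j=1}^{N-1}k_j^2$ we have $(1-u^2)k_1^2+L\geq(1-u^2)T-E$, and hence
$$
 \sprod{\psi}{\phi^I(E)\psi}\geq-\frac{\pi m}{M}\int_0^1du\int dk_1\,dK\;\frac{2(N-1)k_1^2}{(1-u^2)T-E}\,|\psi(k_1,K)|^2 .
$$
Since $|\psi|^2$ is symmetric, $(N-1)k_1^2$ may be replaced by $T$. As $H_f$ is multiplication by $T$, we obtain
$$
 \phi^I(E)\geq-\frac{\pi m}{M}\int_0^1W(u)\,du,\qquad W(u):=\frac{2H_f}{(1-u^2)H_f-E}.
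$$
In the logarithm in \eqref{phi} we drop $P_f^2$ and use that $\log\frac{H_f-E}{-E}=\int_0^1u\,W(u)\,du$. It follows that
\begin{equation}\label{final}
 \phi(E)\geq\pi m\left(\log\frac E{E_B}+\int_0^1\Big(u-\frac1M\Big)W(u)\,du\right).
\end{equation}
The integrand is non-negative for $u\geq1/M$. For $u<1/M$ it is at least $-2/(1+u)$, because $1/M-u\leq1-u$ and $0\leq W(u)\leq2/(1-u^2)$. So the integral is at least $-2\log(1+1/M)$, which proves \eqref{mainbound}.

Since $W$ is non-decreasing in $u$, we also have $(u-\frac1M)W(u)\geq(u-\frac1M)W(\frac1M)$. The integral in \eqref{final} is thus at least $(\frac12-\frac1M)W(\frac1M)$, which is non-negative for $M\geq2$. The bounds on $H_N$ follow from \eqref{criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{GLthm}]
Write $\alpha=\alpha(M)$. From $0<\beta\leq1$ we get $\alpha\geq1/(M+1)$, so the hypothesis $\alpha<m$ implies $M>1$ and $\alpha<1$. As $|\mu|$ runs from $0$ to $\infty$, the left side of \eqref{GLeq} increases strictly from $-\infty$ to $\infty$. Hence there is exactly one solution. With $z:=\lambda/(\lambda-\mu)\in(0,1)$, equation \eqref{GLeq} gives
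$$
 m\log\frac\mu{E_B}=\sqrt{\frac\lambda{-\mu}}+\sqrt z-\alpha\log z+\alpha\geq\alpha\,(z-\log z+1)\geq2\alpha\geq\frac2{M+1}.
$$
Thus $\log(\mu/E_B)\geq2/M\geq2\log(1+1/M)$. Now \eqref{mainbound} shows that $\phi(\mu)\geq0$, and \eqref{criterion} that $H_N\geq\mu$.

It remains to check the numerical value $1.225$. We have $\beta(u)=1$ exactly for $u\leq1/(M+1)$, and integration gives
$$
 2\alpha(M)=\frac1{M+1}+\log\Big(1+\frac1{M(M+2)}\Big)+\frac1{M+2}\left(1+\log\Big(1+\frac1{M+1}\Big)\right).
$$
This decreases with $M$, while $m$ increases. At $M=1.225$ we find $2\alpha<0.4495+0.2257+0.4252<1.101<2m$.
\end{proof}

This completes the proof of the theorem of Griesemer and Linden. For $M<1$ the function $b$ in the proof of Lemma~\ref{key} may take negative values. We then need another positive kernel that agrees with $1/D$ whenever $p=0$ or $q=0$. To find one we first split off a kernel of rank one, as in forming a Schur complement.

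\begin{proof}[Proof of Theorem~\ref{allM}]
Fix $Q$ and $L$ in \eqref{D} and set
$$
 d(p):=D(p,0),\qquad v(p):=1-\frac{d(0)}{d(p)},\qquad \hat p:=p+\tfrac12Q,\qquad\hat q:=q+\tfrac12Q,
$$
$$
 G(p,q):=D(p,q)-\tfrac2M\,\hat p\cdot\hat q=\tfrac1M(\hat p^2+\hat q^2)+p^2+q^2+L .
$$
Since $d(p)+d(q)-d(0)=D-\frac2M\,p\cdot q$, we have
$$
 1-v(p)v(q)=\frac{d(0)}{d(p)d(q)}\Big(D-\frac2M\,p\cdot q\Big).
$$
We divide by $D$, and in the term $v(p)v(q)/D$ we insert $\frac1D=\frac1G-\frac{2\,\hat p\cdot\hat q}{MDG}$. The result is
\begin{equation}\label{split2}
 \frac1D=\frac{d(0)}{d(p)d(q)}+\frac{v(p)v(q)}{G}-\rho,\qquad
 \rho:=\frac{2}{MD}\left(\frac{v(p)v(q)\,\hat p\cdot\hat q}{G}+\frac{d(0)\,p\cdot q}{d(p)d(q)}\right).
\end{equation}
The first kernel on the right is positive and of rank one. The second is positive by \eqref{cauchy}, applied to $vf$.

To estimate $\rho$, note that by the Cauchy--Schwarz inequality
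$$
 |s(Q+p)+tp|^2\leq(Ms^2+t^2)\,(d(p)-L),\qquad s,t\in\R,
$$
and that $d(p)-d(0)=p\cdot\big(\frac2M(Q+p)+(1-\frac1M)p\big)$. The choices $(s,t)=(\frac2M,1-\frac1M)$, $(\frac12,\frac12)$ and $(1,-1)$ give, in this order,
$$
 v(p)^2\leq\frac{p^2}{m^2\,d(p)},\qquad \hat p^2\leq\frac{M+1}4\,d(p),\qquad d(0)=\frac{Q^2}M+L\leq\frac{d(p)}m .
$$
Consequently,
$$
 |v(p)v(q)\,\hat p\cdot\hat q|\leq\frac{M+1}{4m^2}\,|p|\,|q|,\qquad \frac{d(0)}{d(p)d(q)}\leq\frac{2}{m\,(d(p)+d(q))}.
$$
Each of $D$, $G$ and $d(p)+d(q)$ is at least $p^2+q^2+L$. Using also $4/M\leq m^{-2}$, we arrive at
$$
 |\rho(p,q)|\leq\Big(\frac1{2m^3}+\frac4{Mm}\Big)\frac{|p|\,|q|}{(p^2+q^2+L)^2}\leq\frac3{2m^3}\,\frac{|p|\,|q|}{(p^2+q^2+L)^2}.
$$
By \eqref{split2}, \eqref{amgm} and $\int dq\,(p^2+q^2+L)^{-2}=\pi/(p^2+L)$, it follows that
$$
 \int dp\,dq\;\frac{\overline{f(p)}f(q)}{D(p,q)}\geq-\frac{3\pi}{2m^3}\int dp\;\frac{p^2\,|f(p)|^2}{p^2+L}
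$$
for all $f\in L^2(\R^2)$ with compact support. We insert this into \eqref{fibre} and use the symmetry of $|\psi|^2$ as before. This yields
$$
 \phi^I(E)\geq-\frac{3\pi}{2m^3}\,\frac{H_f}{H_f-E}\geq-\frac{3\pi}{2m^3}.
$$
Hence $\phi(E)\geq\pi m\big(\log(E/E_B)-\frac32m^{-4}\big)$, and \eqref{criterion} gives the bound on $H_N$.
\end{proof}

\appendix
\section{Appendix}

For completeness we recall the definition of $H_N$ and the derivation of \eqref{criterion}, following the appendix of \cite{GL}. For the construction of the model we refer to \cite{DFT,DR,Thesis}.

Consider the free Hamiltonian $H_0:=M^{-1}P_f^2+H_f$ in $\HH_N$ and the map
$$
 V:\dom(H_0)\to\HH_{N-1},\qquad V\varphi:=\lim_{n\to\infty}\int_{k^2\leq n}a_k\varphi\,dk .
$$
For $E<0$ the operator $R_E:=V(H_0-E)^{-1}$ is bounded. The domain of $H_N$ consists of the vectors
$$
 \Psi=\varphi+R_E^*w\quad\text{with}\quad\varphi\in\dom(H_0),\quad w\in\dom(\phi(E)),\quad V\varphi=\phi(E)w,
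$$
and $H_N$ acts on them by $(H_N-E)\Psi=(H_0-E)\varphi$. The operator so defined is self-adjoint and does not depend on the choice of $E<0$. Since $R_E(H_0-E)\varphi=V\varphi=\phi(E)w$, we have
$$
 \sprod{\Psi}{(H_N-E)\Psi}=\sprod{\varphi}{(H_0-E)\varphi}+\sprod{w}{\phi(E)w}.
$$
The first term on the right is non-negative, and \eqref{criterion} follows.

\begin{thebibliography}{9}

\bibitem{DFT}
G.~F. Dell'Antonio, R.~Figari and A.~Teta.
Hamiltonians for systems of $N$ particles interacting through point interactions.
\emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 60 (1994), 253--290.

\bibitem{DR}
J.~Dimock and S.~G. Rajeev.
Multi-particle Schr\"odinger operators with point interactions in the plane.
\emph{J. Phys. A} 37 (2004), 9157--9173.

\bibitem{Goto}
Y.~Goto.
Stability and thermodynamic limit of $N+M$ fermion systems with point interactions.
Preprint, arXiv:2612.22150 (2026).

\bibitem{GL}
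M.~Griesemer and U.~Linden.
Stability of the two-dimensional Fermi polaron.
\emph{Lett. Math. Phys.} 108 (2018), 1837--1849. arXiv:1709.02691.

\bibitem{Thesis}
U.~Linden.
\emph{Energy estimates for the two-dimensional Fermi polaron}.
PhD thesis, Universit\"at Stuttgart, 2017.

\bibitem{Mit}
D.~Mitrouskas.
Weak coupling limit for the ground state energy of the 2D Fermi polaron.
arXiv:2012.09621. Published as: The weakly coupled two-dimensional Fermi polaron.
\emph{Arch. Ration. Mech. Anal.} 249 (2025), 30.

\bibitem{MS}
T.~Moser and R.~Seiringer.
Stability of a fermionic $N+1$ particle system with point interactions.
\emph{Commun. Math. Phys.} 356 (2017), 329--355. arXiv:1609.08342.

\end{thebibliography}

\end{document}
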